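\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tD}{\tilde D}
\newcommand{\tl}{\tilde\ell}

\begin{document}

\title{A sharp Mayer--Vietoris theorem for size functions of occluded shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a shape $A$ is partly hidden by a shape $B$, the size function $\ell_X$ of $X=A\cup B$ may differ from $\ell_A+\ell_B-\ell_{A\cap B}$. Di Fabio and Landi expressed the difference through two kernels, which the size functions of the pieces do not determine. We prove a formula, valid in every homological degree, in which each cornerpoint of $A\cap B$ contributes through staircase-shaped regions, and we prove converses to it. We find exactly which values $\ell_X(u,v)$ can take once the other three size functions are given. The cornerpoints of $\ell_A$ and $\ell_B$ destroyed by the occlusion form at most $k$ nested chains, where $k$ is the number of cornerpoints of $\ell_{A\cap B}$, and this is optimal. For finite diagrams with a common minimum, a monotonicity condition describes all possible $\ell_X$ in terms of $\ell_A$, $\ell_B$ and the coordinates of the cornerpoints of $\ell_{A\cap B}$. If the pairing of those coordinates is also prescribed, the problem is NP-hard.
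\end{abstract}

\textbf{Keywords:} Size function, Mayer--Vietoris sequence, persistence diagram, partial matching

\textbf{MSC (2020):} 55N31, 55N05, 68U05

\section{Introduction}

A shape descriptor can serve to recognize a partly hidden object only if part of the description survives the occlusion. Size functions describe a shape by the connected components of the lower level sets of a real function $\p$. They are encoded by multisets of points, called cornerpoints \cite{FL}, which form the persistence diagram in degree zero. One would like to know which cornerpoints survive, and what can happen to the others.

Di Fabio and Landi \cite{DL08} model the visible object as $X=A\cup B$, where $A$ is the shape of interest and $B$ is the occluding one. Put $C=A\cap B$. Their main result \cite[Thm.~4.5, Cor.~4.6]{DL08} is the identity
\begin{equation}\label{old}
\ell_X(u,v)=\ell_A(u,v)+\ell_B(u,v)-\ell_C(u,v)+\operatorname{rank}\ker\alpha_v-\operatorname{rank}\ker\alpha_{v,u},
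\end{equation}
together with the resulting condition for the last two terms to cancel. Here $\alpha_v$ and $\alpha_{v,u}$ belong to an absolute and a relative Mayer--Vietoris sequence. The same authors later treated all homological degrees \cite{DL11} and extended persistence \cite{DL12}. Exact sequences of persistence modules are used for related purposes in \cite{VYP,Pa}. Such sequences are known to give bounds on the number of long bars \cite{BP} and on norms of barcodes \cite{ST,AGRS}. These results do not say which correction terms occur in (\ref{old}), or how many cornerpoints of $A$ must reappear in $X$.

A cornerpoint $(b,d)$ contributes to a size function the indicator of the triangle $\{b\le u<v<d\}$. Our main result, Theorem~\ref{main}, says that inclusion--exclusion becomes exact when the triangle of each cornerpoint $c$ of $C$ is replaced by a suitable staircase $L_c$:
\begin{equation}\label{new}
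\ell_X=\ell_A+\ell_B-\sum_c\one_{L_c}.
\end{equation}
In positive degree a second family of staircases appears, with the opposite sign. The interiors of $A$ and $B$ need not cover $X$. Infinite diagrams are allowed, in which case countably many lines of the $(u,v)$-plane are excepted. The formula and its proof lead to three sharp statements, each valid in all degrees.

\begin{enumerate}
\item Given the diagrams of $A$, $B$ and $C$, the possible values of $\ell_X(u,v)$ form an interval of integers, whose ends are computed by bipartite matchings (Theorem~\ref{range}).
\item Given the diagrams of $A$ and $B$ and the critical values of $C$, a diagram occurs for $X$ if and only if certain explicit functions are monotone (Theorem~\ref{criterion}). Here the diagrams are finite and $\p$ attains its minimum on $C$.
\item The destroyed cornerpoints split into nested chains, one for each cornerpoint of $C$ of the relevant degrees, and generically every such family can be destroyed (Theorem~\ref{survival}). For size functions, the worst loss is a Greene invariant of the diagram of $A$ (Corollary~\ref{greene}).
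\end{enumerate}

The last statement has a version that tolerates deformations (Theorem~\ref{deform}), a case left open in the concluding section of \cite{DL08}. The natural remaining goal is a criterion like the second one with the whole of $\ell_C$ prescribed. We show that this problem is NP-hard, and that the existence of an exact sequence with the right diagrams does not suffice for it.

Several ingredients are known. Bauer and Lesnick \cite{BL} describe how a diagram changes on passing to a submodule or a quotient. The re-pairing of nested intervals caused by a single simplex is described by the diamond principles of Maria and Oudot \cite{MO}; see \cite{GL} for removals. Lemma~\ref{step} below is a form of that one-step rule for possibly infinite diagrams. Building trees with a given diagram by attaching branches to older ones is standard \cite{Cu}.

Section 2 contains the background, and Section 3 introduces staircases. The formula, the bounds and the criterion are proved in Section 4. Section 5 deals with cornerpoints, and Section 6 discusses the limits of the results. Appendix A constructs the spaces needed for the converses, and Appendix B proves NP-hardness.

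\section{Background on size functions}

In this section we fix the notation and state the results that we take from the literature.

A \emph{size pair} $(Z,\p)$ consists of a non-empty, compact, locally connected Hausdorff space and a continuous real function on it. Put $Z_u=\{\p\le u\}$ and $\Delta^+=\{(u,v)\in\R^2:u<v\}$. The \emph{size function} $\ell_Z(u,v)$ counts the components of $Z_v$ that meet $Z_u$. It is finite on $\Delta^+$, and equals the rank of $\check H_0(Z_u)\to\check H_0(Z_v)$ \cite[Cor.~3.7]{DL08}. We use \v Cech homology with coefficients in a fixed field.

A \emph{persistence module} $M$ is a functor $t\mapsto M_t$ from $(\R,\le)$ to vector spaces. We write $M_{u,v}$ for the image of $M_u$ in $M_v$, and $\rk_M(u,v)$ for its dimension. We call $M$ \emph{tame} if $\rk_M$ is finite on $\Delta^+$, and $M_t$ is zero for small $t$ and constant for large $t$. Submodules and quotients of tame modules are tame. An \emph{interval module} equals the field on an interval, with identity maps, and is zero elsewhere. We need three facts about a tame module $M$.

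\begin{itemize}
\item[(F1)] \cite{CSGO} There is a multiset $D_M$ of \emph{cornerpoints} $y=(b_y,d_y)$, with $b_y<d_y\le\infty$, called the \emph{diagram} of $M$. For each $\eps>0$, only finitely many have \emph{persistence} $d_y-b_y>\eps$. If neither $u$ nor $v$ is a coordinate of a cornerpoint, then $\rk_M(u,v)$ equals
$$\ell_M(u,v):=\#\{y\in D_M: b_y\le u,\ v<d_y\}.$$
\item[(F2)] \cite[Cor.~3.6]{CCS} The submodule $\rad M$, with $(\rad M)_t=\sum_{s<t}M_{s,t}$, is a direct sum of interval modules $I_y$, $y\in D_M$, where $I_y$ has endpoints $b_y,d_y$.
\item[(F3)] \cite{CSGO} If $M$ is $\eps'$-interleaved with a tame module $N$ for every $\eps'>\eps$, there is a partial matching of $D_M$ with $D_N$ that moves each coordinate by at most $\eps$ and leaves unmatched only points of persistence at most $2\eps$.
\end{itemize}

Morphisms preserve radicals, and a morphism $I_c\to I_y$ can be non-zero only if $b_y\le b_c$ and $d_y\le d_c$. The multiplicity of $y$ in $D_M$ is denoted by $\mu_M(y)$, and different copies of a point are treated as different elements. The multiset $D_M\setminus D_N$ has multiplicities $\max(\mu_M-\mu_N,0)$.

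A level is \emph{generic} if it is not a coordinate in any of the countably many diagrams under discussion. Each $\ell_M$ is \emph{right-continuous}, in the sense that it is constant on $[u,u+\eps)\times[v,v+\eps)$ for small $\eps$. An equality or inequality between such functions that holds on a dense set holds everywhere. We write $D^p_Z$ and $\ell^p_Z$ for the diagram and the counting function of the module $\check H_p(Z)\colon t\mapsto\check H_p(Z_t)$, when it is tame. In particular $\ell^0_Z=\ell_Z$ \cite{FL}.

By a \emph{triad} we mean a compact Hausdorff space $X=A\cup B$ with a continuous function $\p$, such that $A$, $B$ and $C=A\cap B$ are closed, non-empty and locally connected. Whenever positive degrees are involved, we assume that the homology modules of $A,B,C$ are tame. This is automatic for finite polyhedra. \v Cech homology over a field is exact on compact pairs and invariant under relative homeomorphisms \cite[IX.7.6, X.5.4]{ES}. Hence \cite[I.15]{ES} there is an exact sequence of modules
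\begin{equation}\label{MV}
\cdots\to\check H_p(C)\stackrel{\alpha}{\to}\check H_p(A)\oplus\check H_p(B)\to\check H_p(X)\to\check H_{p-1}(C)\stackrel{\alpha}{\to}\cdots
\end{equation}

We also use reduced diagrams. Put $r_Z=\min_Z\p$, and call $(r_Z,\infty)\in D_Z^0$ the \emph{root}. Removing one copy of it gives the diagram $\tD^0_Z$ of reduced homology. Set $\tD_Z^p=D_Z^p$ for $p\ge1$, and let $\tl^p_Z$ be the corresponding counting functions. For a triad we put
$$E^p=\tD^p_A+\tD^p_B\quad(p\ge0),\qquad E^{-1}=\emptyset,\qquad \tD^{-1}_C=\{(\max(r_A,r_B),\,r_C)\},$$
the last diagram being empty if the two coordinates agree. For $t<r_C$, the set $X_t$ is the disjoint union of $A_t$ and $B_t$. Therefore (\ref{MV}) stays exact for reduced homology, provided that it ends with a surjection from $\tilde H_0(X)$ onto the interval module on $[\max(r_A,r_B),r_C)$. We call this the \emph{reduced sequence}.

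\section{The link between interval modules and staircases}

In this section $0\to M'\to M\to M''\to0$ is an exact sequence of persistence modules. We start with two standard inequalities.

\begin{lem}\label{ranks}
For $u<w<v$,
$$\rk_{M'}(u,v)+\rk_{M''}(u,v)\le\rk_M(u,v)\le\rk_{M''}(u,w)+\rk_{M'}(w,v).$$
\end{lem}

\begin{proof}
The kernel of the surjection $M_{u,v}\to M''_{u,v}$ contains $M'_{u,v}$. The subspace $M_{u,w}\cap M'_w$ has codimension $\rk_{M''}(u,w)$ in $M_{u,w}$, and its image in $M_v$ lies in $M'_{w,v}$.
\end{proof}

In particular, the modules $\check H_p(X)$ in (\ref{MV}) are tame.

\begin{defi}
Let $b\le e\le d\le\infty$. A \emph{lower staircase} over $[b,e)$ and an \emph{upper staircase} over $[e,d)$ are, respectively, sets
$$L=\{(u,v)\in\Delta^+: b\le v<e,\ \theta(v)\le u\},\qquad R=\{(u,v)\in\Delta^+: e\le u<d,\ v<\eta(u)\},$$
where $\theta\colon[b,e)\to(-\infty,b]$ and $\eta\colon[e,d)\to[d,\infty]$ are non-increasing and right-continuous.
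\end{defi}

The indicators $\one_L$ and $\one_R$ are right-continuous. The choices $\theta\equiv b$ and $\eta\equiv d$ give the triangles of $(b,e)$ and $(e,d)$.

\begin{defi}
We say that $y$ is \emph{nested} in $z$, and write $y\prec z$, if $b_z<b_y$ and $d_y<d_z$. A \emph{chain} is a set of cornerpoints, possibly empty, that is totally ordered by $\prec$.
\end{defi}

\begin{lem}\label{step}
Let $M$ be tame.
\begin{enumerate}
\item[(i)] If $M'$ is an interval module with endpoints $b\le e$, then $\ell_M-\ell_{M''}=\one_L$ for a lower staircase $L$ over $[b,e)$. Moreover, $D_M\setminus D_{M''}$ is a chain of points $y$ with $b_y\le b<d_y\le e$.
\item[(ii)] If $M''$ is an interval module with endpoints $e\le d$, then $\ell_M-\ell_{M'}=\one_R$ for an upper staircase $R$ over $[e,d)$. Moreover, $D_{M'}\setminus D_M$ is a chain of points $y$ with $e<b_y\le d<d_y$.
\end{enumerate}
The zero module is allowed when the endpoints coincide.
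\end{lem}

\begin{proof}
(i) We have $\rk_M(u,v)-\rk_{M''}(u,v)=\dim(M_{u,v}\cap M'_v)$. For $b<v<e$, let $\theta(v)$ be the infimum of the $u<v$ such that $M'_v\subseteq M_{u,v}$. It is finite because $M_u=0$ for small $u$. It is at most $b$ because every $u\in(b,v)$ qualifies. It is non-increasing because the maps of $M'$ are onto within $(b,e)$. Replace $\theta$ by its right-continuous version on $[b,e)$. Then $\ell_M-\ell_{M''}=\one_L$ on a dense set, hence everywhere.

Now fix $s$ and take the jump of this identity at $u=s$. We find that
$$v\longmapsto\sum_{t>v}(\mu_M-\mu_{M''})(s,t),\qquad v>s,$$
is the indicator of the interval $\theta^{-1}(s)$. So $\mu_M-\mu_{M''}$ is positive at $(s,t)$ only if this interval is non-degenerate with upper endpoint $t$, and then its value is $1$. In that case $s\le b<t\le e$. Since $\theta$ is non-increasing, these endpoints increase strictly as $s$ decreases.

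(ii) The space $M_{u,v}/M'_{u,v}$ is a quotient of $M''_u$. For $e<u<d$, it is non-zero exactly when $\ker(M_u\to M_v)\subseteq M'_u$. This condition holds if $v<d$. It is preserved when $v$ decreases. It is also preserved when $u$ decreases within $(e,d)$, where the maps of $M''$ are injective. Thus the supremum $\eta(u)$ of the admissible $v$ is non-increasing and at least $d$. As before, we obtain $\ell_M-\ell_{M'}=\one_R$.

Fix $t\le\infty$ and take the jump at $v=t$, or the limit if $t=\infty$. The function $u\mapsto\sum_{s\le u}(\mu_M-\mu_{M'})(s,t)$, for $u<t$, is the indicator of $\eta^{-1}(t)$. So $\mu_M-\mu_{M'}$ is negative at a point $(s,t)$ with $s<t$ only if this interval is non-degenerate with upper endpoint $s$, and then its value is $-1$. In that case $e<s\le d\le t$. The equality $t=d$ is impossible, because $\eta^{-1}(d)$ is a final segment of $[e,d)$. The endpoints $s$ decrease strictly as $t$ increases.
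\end{proof}

\section{The Mayer--Vietoris formula with staircases}

In this section we prove the main formula and describe a family of triads. We then use that family to show that the resulting restrictions on $X$ cannot be improved.

\subsection{The size function of a union}

\begin{thm}\label{main}
Consider a triad. For each cornerpoint $c$ of $C$ there are a level $e_c\in[b_c,d_c]$, a lower staircase $L_c$ over $[b_c,e_c)$ and an upper staircase $R_c$ over $[e_c,d_c)$ such that, for every $p\ge0$,
\begin{equation}\label{formula}
\ell^p_X=\ell^p_A+\ell^p_B-\sum_{c\in D^p_C}\one_{L_c}+\sum_{c\in D^{p-1}_C}\one_{R_c},
\end{equation}
where $D^{-1}_C=\emptyset$. The equality holds on all of $\Delta^+$ if the two sums have finitely many terms. In general it holds outside countably many horizontal and vertical lines. If $r_A=r_B=r_C$, the same is true for the reduced diagrams.
\end{thm}

\begin{proof}
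Write the part of (\ref{MV}) around $\check H_p(X)$ as
$$U\stackrel{\alpha}{\to}V\to W\to U'\stackrel{\alpha}{\to}V'.$$
Let $K\subseteq U$ and $K'\subseteq U'$ be the kernels of $\alpha$, and put $Q=V/\alpha U$. Then $0\to Q\to W\to K'\to0$ is exact.

In each degree, fix a decomposition (F2) and an enumeration $c_1,c_2,\dots$ of the cornerpoints of $C$. Put $U^{(n)}=I_{c_1}\oplus\dots\oplus I_{c_n}\subseteq U$, and define $U'^{(n)}$ likewise. A finite list is continued by zero summands. For $c=c_n$ there is an exact sequence
$$0\to\frac{K\cap U^{(n)}}{K\cap U^{(n-1)}}\to I_c\to\frac{\alpha U^{(n)}}{\alpha U^{(n-1)}}\to0.$$
A submodule of $I_c$ is supported on a final segment of its interval. Hence, for some $e_c\in[b_c,d_c]$, the right-hand term is an interval module with endpoints $b_c,e_c$, and the left-hand term is one with endpoints $e_c,d_c$.

Put $Q^{(n)}=V/\alpha U^{(n)}$, and let $W^{(n)}\subseteq W$ be the preimage of $K'\cap U'^{(n)}$. Thus $Q^{(0)}=V$ and $W^{(0)}=Q$. Lemma~\ref{step}(i) applies to each surjection $Q^{(n-1)}\to Q^{(n)}$, and Lemma~\ref{step}(ii) to each inclusion $W^{(n-1)}\subseteq W^{(n)}$. Therefore $\ell_V-\ell_{Q^{(n)}}$ and $\ell_{W^{(n)}}-\ell_Q$ are the $n$th partial sums of the two series in (\ref{formula}).

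For large $n$ choose $\eps_n\to0$ such that, in both degrees, every $c_i$ with $i>n$ has persistence less than $\eps_n/2$. Then $U_{t,t+\eps_n}\subseteq U^{(n)}_{t+\eps_n}$, and likewise for $U'$. So $Q^{(n)}_u\to Q^{(n)}_v$ factors through $Q_u\to Q_{v-\eps_n}$ when $u<v-\eps_n$, and $W_{u-\eps_n,u}\subseteq W^{(n)}_u$. It follows that
$$\ell_Q(u,v)\le\ell_{Q^{(n)}}(u,v)\le\ell_Q(u,v-\eps_n),\qquad \ell_W(u-\eps_n,v)\le\ell_{W^{(n)}}(u,v)\le\ell_W(u,v).$$
Consequently, at generic $(u,v)$,
\begin{equation}\label{limit}
\ell_{Q^{(n)}}(u,v)\to\ell_Q(u,v),\qquad \ell_{W^{(n)}}(u,v)\to\ell_W(u,v).
\end{equation}
This proves (\ref{formula}) at generic points. If the sums are finite, both sides are right-continuous, so they agree everywhere. Only exactness and tameness were used, so the argument also applies to the reduced sequence.
\end{proof}

\begin{rem}
For $p=0$ this is (\ref{new}). If $\Delta_c$ is the triangle of $c$, the correction term in (\ref{old}) is $\sum_c(\one_{\Delta_c}-\one_{L_c})$. When $D^0_C$ is finite, this term vanishes identically if and only if $L_c=\Delta_c$ for every $c$. Indeed, vanishing near the diagonal forces $e_c=d_c$ for all $c$, and then $L_c\supseteq\Delta_c$.
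\end{rem}

\subsection{Examples}

Let $X$ be an arc along which $\p$ passes monotonically through the successive values $-1,3,3,2,5,1,6,0$. Let $C$ be the plateau at level $3$, let $B$ be the initial arc ending with $C$, and let $A$ be the final arc beginning with $C$. Then $D^0_B=\{(-1,\infty)\}$, $D^0_C=\{(3,\infty)\}$, and
$$D^0_A=\{(2,5),(1,6),(0,\infty)\},\qquad D^0_X=\{(2,3),(1,5),(0,6),(-1,\infty)\}.$$
There is one staircase, with $\theta=2,1,0$ on $[3,5)$, $[5,6)$, $[6,\infty)$, respectively. No cornerpoint of $A$ survives, although $\ell_C\le1$ everywhere. The point $(1,5)$ shows that \cite[Rem.~5.3]{DL08} does not hold as stated.

We now generalize this example. A graded diagram $(D^q)_{q\ge0}$ is \emph{rooted} if it is finite and $D^0$ contains $(r,\infty)$, where $r$ is the least abscissa in any degree. A triple $(D_A,D_B,D_C)$ of rooted diagrams is \emph{admissible} if $r_C\ge\max(r_A,r_B)$. Every triad with finite diagrams gives an admissible triple.

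\begin{defi}\label{cascade}
Let $c\in\tD^q_C$, with $q\ge0$. A \emph{cascade} for $c$ consists of a lower chain $y_1\prec\dots\prec y_m$ in $E^q$ and an upper chain $z_1\prec\dots\prec z_n$ in $E^{q+1}$, with
$$b_{y_i}\le b_c<d_{y_i}\le d_c,\qquad e<b_{z_j}\le d_c<d_{z_j}.$$
Here $e=d_{y_m}$, or $e=b_c$ if $m=0$. Its \emph{output} consists of the points
\begin{align*}
&(b_{y_1},b_c),\ (b_{y_2},d_{y_1}),\ \dots,\ (b_{y_m},d_{y_{m-1}})&&\text{in degree }q,\\
&(b_{z_1},d_c),\ (b_{z_2},d_{z_1}),\ \dots,\ (b_{z_n},d_{z_{n-1}}),\ (e,d_{z_n})&&\text{in degree }q+1.
\end{align*}
If $n=0$, the second line is the single point $(e,d_c)$. Points with equal coordinates are omitted.
\end{defi}

In particular, the output of the empty cascade is $c$ itself, moved up by one degree.

\begin{prop}\label{build}
Let $(D_A,D_B,D_C)$ be admissible. Choose pairwise disjoint cascades, one for each $c\in\tD^q_C$, $q\ge0$. There is a triad with these three diagrams for which $\tD_X$ consists of the unused points of the $E^q$, the outputs of the cascades, and $\tD^{-1}_C$ placed in degree $0$. Its spaces are finite CW complexes, and the interiors of $A$ and $B$ cover $X$.
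\end{prop}

The proof is in Appendix A. All our converses therefore hold under the more restrictive assumptions of \cite{DL08} as well.

\subsection{Optimal bounds}

Fix $p\ge0$ and $(u,v)\in\Delta^+$. Say that a cornerpoint $y$ \emph{spans} if $b_y\le u$ and $v<d_y$. We consider three kinds of pairs $(c,y)$:
\begin{enumerate}
\item $c\in\tD^p_C$ and $y\in E^p$, where $y$ spans, $b_y\le b_c\le v$ and $d_y\le d_c$;
\item $c\in\tD^{p-1}_C$ and $y\in E^{p-1}$, where $c$ spans, $b_y\le b_c$ and $u<d_y\le d_c$;
\item $c\in\tD^{p-1}_C$ and $y\in E^p$, where $b_c\le u<b_y\le d_c\le v<d_y$.
\end{enumerate}
Let $\nu_i$ be the largest number of disjoint pairs of kind $i$. These numbers are finite by (F1), and depend only on the diagrams of $A$, $B$ and $C$.

\begin{thm}\label{range}
In every triad,
\begin{equation}\label{bounds}
-\nu_1-\nu_2\ \le\ \big(\tl^p_X-\tl^p_A-\tl^p_B-\tl^{p-1}_C\big)(u,v)\ \le\ \nu_3 .
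\end{equation}
Conversely, for every admissible triple, each integer in this range is attained by a triad with those three diagrams.
\end{thm}

\begin{proof}
We apply the notation of the proof of Theorem~\ref{main} to the reduced sequence, with $V'=0$ if $p=0$. It suffices to treat generic $(u,v)$. Indeed, move $(u,v)$ slightly up and to the right. The middle term of (\ref{bounds}) does not change. By (F1), the points $c$ occurring in pairs at the new position lie in a fixed finite set, and so every such pair is also a pair of the same kind at $(u,v)$.

For the lower bound, Lemma~\ref{ranks} gives $\rk_W\ge\rk_Q+\rk_{K'}$. By (\ref{limit}), for large $n$,
$$\rk_V(u,v)-\rk_Q(u,v)=\dim\big(V_{u,v}\cap\alpha U^{(n)}_v\big).$$
The space $V_{u,v}$ is the sum of the lines $(I_y)_v$ over the spanning $y\in E^p$. Let $\pi$ be the projection of $(\rad V)_v$ onto it along the other summands. The dimension above is at most the rank of $\pi\alpha$ on $U^{(n)}_v$. The matrix of this map has non-zero entries only at pairs of the first kind. Expanding a non-zero minor shows that its rank is at most $\nu_1$.

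Next, let $N\subseteq U'_u$ be the sum of the lines $(I_c)_u$ over the spanning $c\in\tD^{p-1}_C$. It has dimension $\tl^{p-1}_C(u,v)$ and injects into $U'_v$. The matrix of $\alpha|_N$ has non-zero entries only at pairs of the second kind. Hence
$$\rk_{K'}(u,v)\ge\dim(N\cap K'_u)\ge\tl^{p-1}_C(u,v)-\nu_2,$$
and the lower bound follows.

For the upper bound, Lemma~\ref{ranks} gives $\rk_W(u,v)\le\rk_{U'}(u,w)+\rk_V(w,v)$ for $u<w<v$. So for generic $w$ the middle term of (\ref{bounds}) is at most
\begin{equation}\label{cut}
\#\{c\in\tD_C^{p-1}:b_c\le u,\ w<d_c\le v\}+\#\{y\in E^p:u<b_y\le w,\ v<d_y\}.
\end{equation}
By K\"onig's theorem, some set of $\nu_3$ cornerpoints meets all pairs of the third kind. Outside this set, each $c$ with $b_c\le u<d_c\le v$ and each $y$ with $u<b_y\le v<d_y$ satisfy $d_c<b_y$. By (F1), the largest such $d_c$ and the least such $b_y$ are attained when these families are non-empty. A generic $w\in(u,v)$ separating the two families makes (\ref{cut}) at most $\nu_3$.

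For the converse we use Proposition~\ref{build}. If all cascades are empty, the middle term is $0$. A pair of the first or second kind is a cascade with lower chain $\{y\}$. In degree $p$ it replaces the spanning point $y$ by $(b_y,b_c)$, or the spanning point $c$ by $(d_y,d_c)$, and the new point does not span. These two kinds involve different degrees, so they can be combined to give every value down to $-\nu_1-\nu_2$. If $p\ge1$, a pair of the third kind is a cascade with upper chain $\{y\}$. It replaces the non-spanning points $c$ and $y$ by $(b_y,d_c)$ and $(b_c,d_y)$, of which exactly one spans. This gives every value up to $\nu_3$.

If $p=0$, then $\nu_3\le1$. Suppose that $\nu_3=1$, so that, say, $y\in\tD^0_A$ satisfies $\max(r_A,r_B)\le u<b_y\le r_C\le v<d_y$. Take the complexes $A',B',C'$ of Appendix A for empty cascades. Map all of $C'$ to the vertex of $y$ in $A'$ and to the base point of $B'$, and apply Lemma~\ref{tele}. At level $v$, the gluing only attaches to $B$ a component of $A$ that does not reach level $u$. Thus $\ell_X(u,v)=\ell_A(u,v)+\ell_B(u,v)$, and the middle term is $1$.
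\end{proof}

\begin{rem}
For $p=0$ and $u\ge r_C$, the possible values of $(\ell_A+\ell_B-\ell_X)(u,v)$ are exactly $1,\dots,1+\nu_1$. So three finite size functions allow inclusion--exclusion at $(u,v)$ if and only if $\ell_C(u,v)\le1+\nu_1$. They force it if and only if $\ell_C(u,v)=1$ and $\nu_1=0$. This sharpens the sufficient condition of \cite[Thm.~4.11]{DL08}.
\end{rem}

\subsection{Conditions for a diagram to occur as that of a union}

We now describe the possible functions $\ell^p_X$ at all points and in all degrees simultaneously. The \emph{critical values of index $q$} of $C$ form the multiset $T_q$ of the abscissas of $\tD^q_C$ together with, for $q\ge1$, the finite ordinates of $\tD^{q-1}_C$.

Let $D_A,D_B,D_X$ be rooted diagrams with the same root $(r,\infty)$. Let $T_0,T_1,\dots$ be finite multisets in $[r,\infty)$, almost all empty. We extend the counting functions to the diagonal by the formula in (F1), and put $\delta_q=\tl^q_A+\tl^q_B-\tl^q_X$. Starting with $n_{-1}=0$, define
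\begin{align*}
n_q(t)&=\#\{s\in T_q:s\le t\}-\delta_q(t,t)-n_{q-1}(t),\\
\kappa_q(u,v)&=\delta_q(u,v)+n_{q-1}(u)+n_q(v)\qquad(u\le v).
\end{align*}

\begin{thm}\label{criterion}
Assume that $T_q\cap T_{q+1}=\emptyset$ for all $q$. There is a triad with diagrams $D_A,D_B,D_X$, in which $r_C=r$ and $C$ has critical values $(T_q)$, if and only if every $\kappa_q$ is non-decreasing in both variables.
\end{thm}

\begin{proof}
Suppose that the triad exists, and apply Theorem~\ref{main} to its reduced diagrams. Put $m_q(t)=\#\{c\in\tD^q_C:e_c\le t\}$, with $m_{-1}=0$. Then
$$\delta_q(u,v)+m_{q-1}(u)+m_q(v)=\sum_{c\in\tD^q_C}\big(\one_{L_c}+\one_{\{e_c\le v\}}\big)+\sum_{c\in\tD^{q-1}_C}\big(\one_{\{e_c\le u\}}-\one_{R_c}\big).$$
Each summand is non-decreasing in both variables, because $\theta$ and $\eta$ are non-increasing. As $(u,v)$ decreases to $(t,t)$, the two types of summand tend to $\one_{\{b_c\le t\}}$ and $\one_{\{d_c\le t\}}$. So on the diagonal the left-hand side counts the elements of $T_q$ up to $t$. By induction $m_q=n_q$, and the left-hand side is $\kappa_q$.

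Conversely, suppose that all the $\kappa_q$ are monotone. We shall decompose them into lattice paths and read off disjoint cascades.

\emph{The paths.} Let $G$ be the set of all finite coordinates of the three diagrams and all elements of the $T_q$. For $t\in G$, let $t^-$ and $t^+$ be its neighbours in $G\cup\{\pm\infty\}$. An argument $-\infty$ stands for a level below $G$. Fix $q$, and write $\kappa=\kappa_q$. From each $(s,t)\in G^2$ with $s\le t$, draw
\begin{align*}
&\kappa(s,t)-\kappa(s^-,t)&&\text{arrows going up to }(s,t^+),\\
&\kappa(s^-,t)-\kappa(s^-,t^-)&&\text{arrows going left to }(s^-,t).
\end{align*}
These numbers are non-negative integers. If $s<t$, then $\kappa(s,t)-\kappa(s^-,t^-)$ arrows enter $(s,t)$, and as many leave it. No arrow enters $(t,t)$, and the number leaving it is the multiplicity of $t$ in $T_q$.

Let $\mu_E$ and $\mu_X$ be the multiplicities in $E^q$ and $\tD^q_X$. For $s<t$, the number of arrows entering $(s,t)$ from below, minus the number leaving it upwards, is
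\begin{equation}\label{turns}
\kappa(s,t^-)-\kappa(s^-,t^-)-\kappa(s,t)+\kappa(s^-,t)=\mu_E(s,t)-\mu_X(s,t).
\end{equation}
Join the arrows into paths, going straight at each vertex as often as possible. If (\ref{turns}) is positive, it is the number of paths turning left at $(s,t)$, and none turns up. Otherwise its opposite is the number turning up, and none turns left. Hence we can assign to the left turns distinct elements of $E^q$ located at those turns.

There is one path for each element of $T_q$. Exactly $n_q(t)-n_q(t^-)$ paths end at $(-\infty,t)$; we say that they \emph{exit at $t$}. The number of paths ending at $(s,\infty)$ is
\begin{equation}\label{top}
\mu_E(s,\infty)-\mu_X(s,\infty)+n_{q-1}(s)-n_{q-1}(s^-).
\end{equation}
We can therefore assign to these paths, injectively, either a copy of $(s,\infty)$ in $E^q$ or a path of degree $q-1$ that exits at $s$. In the second case we say that the path of degree $q$ \emph{closes} the one of degree $q-1$. A closing path does not exit, so it is never closed.

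\emph{The cascades.} Take a non-closing path of degree $q$, starting at $(b,b)$. If it exits at $e$ and is closed by a path starting at $(d,d)$, put $c=(b,d)$. Then $b\le e\le d$, and $b\ne d$ because $T_q\cap T_{q+1}=\emptyset$. In all other cases put $c=(b,\infty)$. These points, with the root $(r,\infty)$, form a diagram $D_C$ with critical values $(T_q)$.

As the lower chain of $c$, take the elements of $E^q$ assigned to its path, including the one at infinity if there is one. As the upper chain, take the elements assigned to the closing path, if there is one. Since paths move only up and left, these are cascades, and they are disjoint by construction.

The finite points of their outputs are exactly the places where the paths turn up. The output also contains one point $(e,\infty)$ of degree $q+1$ for each path of degree $q$ that exits at $e$, whether it is closed or not. Apply Proposition~\ref{build}. At a finite point, the multiplicity obtained for the union is $\mu_E$, minus the number of left turns, plus the number of upward turns. This is $\mu_X$ by (\ref{turns}).

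It remains to check the multiplicity at $(s,\infty)$ in degree $q$. When an exit at $s$ is closed, the closing path ends at $(s,\infty)$, and its last vertical run begins at a finite point $(s,t)$. In Definition~\ref{cascade} that finite point is the last point of the output, and it takes the place of $(s,\infty)$: in other words, the closing path cancels the point at infinity supplied by the exit. Each other path ending at $(s,\infty)$ uses up a copy of that point in $E^q$. The resulting multiplicity is thus $\mu_E(s,\infty)$, plus the number of exits at $s$ in degree $q-1$, minus the number of paths ending at $(s,\infty)$. This is $\mu_X(s,\infty)$ by (\ref{top}).
\end{proof}

For size functions alone, the criterion takes the following form.

\begin{cor}\label{zero}
Let $D^0_A,D^0_B,D^0_X$ be finite diagrams with the same root $(r,\infty)$, and let $T_0,T$ be disjoint finite multisets in $[r,\infty)$. The following are equivalent.
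\begin{enumerate}
\item[(i)] Some triad has these three diagrams and $r_C=r$, and $T_0$ and $T$ are the abscissas and the finite ordinates of $\tD^0_C$.
\item[(ii)] The function $\kappa_0$ is non-decreasing in both variables, and $\#\{s\in T:s\le t\}\le n_0(t)$ for all $t$.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity follows from the previous proof, since $e_c\le d_c$. For sufficiency, construct the paths in degree $0$ only. The inequality lets us assign to the elements $d\in T$ distinct paths exiting at levels at most $d$. A path starting at $(b,b)$ gives $c=(b,d)$ if it is assigned to $d$, and $c=(b,\infty)$ otherwise. Use the same lower chains as before, and empty upper chains.
\end{proof}

\begin{rem}\label{base}
Adding to $A$ and $B$ a common isolated point of very low level turns their diagrams, and those of $C$ and $X$, into reduced ones. So the monotonicity condition, written for unreduced diagrams, is necessary in every triad with finite diagrams. It is sufficient up to the addition of such a point, but not without it. For instance, take
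$$D^0_A=\{(0,\infty),(1,\infty)\},\quad D^0_B=\{(2,\infty)\},\quad D^0_X=\{(0,\infty),(2,\infty),(1,3)\},\quad T_0=\{3\}.$$
Then $\kappa_0=\one_{\{u\ge1,\,v\ge3\}}$ is monotone, but a connected $C$ cannot join the two components of $A$.
\end{rem}

Corollary~\ref{zero} prescribes everything about $\ell_C$ except the pairing of abscissas with ordinates. The next result, proved in Appendix B, shows what happens when the pairing is added.

\begin{thm}\label{hard}
It is NP-hard to decide whether four finite diagrams are the diagrams $D^0_A,D^0_B,D^0_C,D^0_X$ of a triad. This remains true when they have the same root and $D^0_B$ consists of the root alone.
\end{thm}

\section{Partial matching of cornerpoints}

Identity (\ref{old}) was used in \cite{DL08} to look for cornerpoints of $A$ in the size function of $X$. The example of Section 4.2 shows that there may be none. In this section we determine which cornerpoints can be lost.

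\begin{thm}\label{survival}
In every triad, $(D^p_A+D^p_B)\setminus D^p_X$ can be partitioned into chains $S_c$, for $c\in D^p_C$, and $S'_c$, for $c\in D^{p-1}_C$, such that
\begin{equation}\label{lost}
b_y\le b_c<d_y\le d_c\quad(y\in S_c),\qquad b_c<b_y\le d_c<d_y\quad(y\in S'_c).
\end{equation}
Moreover, let $(D_A,D_B,D_C)$ be admissible, with equal roots, and suppose that the other cornerpoints have pairwise distinct abscissas. A subset of $E^p$ equals $E^p\setminus\tD^p_X$ for some triad with these diagrams if and only if it has such a partition, indexed by $\tD^p_C$ and $\tD^{p-1}_C$.
\end{thm}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{main}. By Lemma~\ref{step}, the points lost in the passage from $Q^{(n-1)}$ to $Q^{(n)}$ form a chain $S_c$ satisfying (\ref{lost}). Those lost from $W^{(n-1)}$ to $W^{(n)}$ form a chain $S'_c$ satisfying (\ref{lost}). Thus, for all $n$,
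$$\mu_V-\mu_{Q^{(n)}}\le\sum_c\one_{S_c},\qquad \mu_Q-\mu_{W^{(n)}}\le\sum_c\one_{S'_c}.$$
Surround a point $y$ by a small rectangle with generic sides that contains no other point of $D_Q$; the rectangle is unbounded above if $d_y=\infty$. The number of cornerpoints in it is an alternating sum of values of the counting function. So (\ref{limit}) gives $\limsup_n\mu_{Q^{(n)}}(y)\le\mu_Q(y)$, and the same holds for $W$. Hence $\mu_V-\mu_W\le\sum_c\one_{S_c}+\sum_c\one_{S'_c}$. Passing to subchains gives the partition.

Applied to the reduced sequence, this argument proves necessity in the second statement. For sufficiency, use the $S_c$ as lower chains and the $S'_c$ as upper chains in Proposition~\ref{build}, leaving all other chains empty. Each output point of degree $p$ either has an abscissa coming from $C$, or has the abscissa of a chain member and a smaller ordinate. As the abscissas are distinct, it does not belong to $E^p$.
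\end{proof}

In particular, if $\ell_C$ has $k$ cornerpoints, then \emph{among any $k+1$ pairwise non-nested cornerpoints of $\ell_A$, at least one is a cornerpoint of $\ell_X$.} When the occluding shape is unknown, the worst loss can be computed exactly. Let $g_k(D)$ be the largest size of a union of $k$ chains in $D$.

\begin{cor}\label{greene}
Let $D$ be a rooted diagram in degree $0$ with distinct abscissas, and let $k\ge1$. Over all triads with $D^0_A=D$ and $\#D^0_C\le k$, the maximum of $\#(D\setminus D^0_X)$ is $g_k(D)$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{survival}. For the lower bound, take at most $k$ disjoint non-empty chains. Let $A'$ be a forest with a vertex entering at level $b_y$ for each $y\in D$. If $d_y<\infty$, join this vertex at level $d_y$ to that of the successor of $y$ in its chain, or to the root vertex if there is no successor. The diagram of $A'$ is $D$. Let $B'$ be a point entering below all of $A'$. For each chain, let $C'$ have one point, which enters with the vertex of the innermost member and is mapped to it.

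Apply Lemma~\ref{tele}. The vertex of each chain member $y$ becomes connected to $B'$ at a level below $d_y$. From then on no component has minimum $b_y$, so $y\notin D^0_X$.
\end{proof}

\begin{rem}
If the ordinates are also distinct, read them in order of decreasing abscissa. By Greene's theorem \cite{Gr}, $g_k(D)$ is the total length of the first $k$ rows of the Robinson--Schensted shape of the resulting permutation.

For example, let $D$ consist of $(0,\infty)$ and $n$ independent uniform points of $[0,1]\times[1,2]$. The longest chain and the longest antichain both have size $(2+o(1))\sqrt n$ in probability \cite{LS,VK}. So no occlusion with $\#D^0_C\le k$ destroys more than $(2+o(1))k\sqrt n$ cornerpoints, even if it is chosen with knowledge of $D$. By Dilworth's theorem, the least $k$ for which all can be destroyed is $(2+o(1))\sqrt n$.
\end{rem}

Finally, we allow the shape to be deformed as well as occluded, and we ignore the cornerpoints of $C$ close to the diagonal.

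\begin{thm}\label{deform}
Suppose that, in a triad, at most $k$ cornerpoints of $\ell_C$ have persistence greater than $\eps\ge0$. Let $\psi\colon A\to\R$ be continuous, with $|\psi-\p|\le\rho$ on $A$. One can delete $k$ chains from the diagram of $\ell_{(A,\psi)}$ so that the remaining cornerpoints of persistence greater than $2(\eps+\rho)$ are matched injectively with cornerpoints of $\ell_X$, each coordinate moving by at most $\eps+\rho$.
\end{thm}

\begin{proof}
Use the notation of Theorem~\ref{main} with $p=0$, so that $W=V/\alpha U$. Let $J\subseteq V$ be the image of the summands $I_c$ of persistence greater than $\eps$. For each $\eps'>\eps$, the kernel of $V/J\to W$ is killed by the structure maps of length $\eps'$. Hence $V/J$ and $W$ are $\eps'$-interleaved.

Define $\hat V$ like $V$, but with $\psi$ in place of $\p$ on $A$. Inclusions give a $\rho$-interleaving, with maps $F\colon V_t\to\hat V_{t+\rho}$ and $F'\colon\hat V_t\to V_{t+\rho}$. Put $\hat J_t=F(J_{t-\rho})$. Then $F'(\hat J_t)\subseteq J_{t+\rho}$, so $\hat V/\hat J$ and $V/J$ are $\rho$-interleaved. By (F3), the diagrams of $\hat V/\hat J$ and $W$ are matched within $\eps+\rho$.

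The module $\hat J$ is a sum of at most $k$ interval submodules. Factoring them out one at a time, Lemma~\ref{step}(i) shows that $D_{\hat V}\setminus D_{\hat V/\hat J}$ is covered by $k$ chains. The diagram of $\ell_{(A,\psi)}$ is contained in $D_{\hat V}$, and the claim follows.
\end{proof}

\section{Discussion}

The correction term in (\ref{old}) is governed by one staircase for each cornerpoint of $A\cap B$. This determines the exact range of $\ell_X(u,v)$ and the worst loss of cornerpoints. For recognition, the relevant quantity is how the cornerpoints of $A$ are nested. A large pairwise non-nested family loses at most $k$ members to an overlap with $k$ cornerpoints, whereas a nested family of any size can be erased by a connected overlap.

Two limits should be stated. First, Theorem~\ref{criterion} and the converse in Theorem~\ref{survival} assume a common minimum. By Remark~\ref{base} this amounts to adding a base point, but we do not have an exact criterion without it. The bounds of Theorem~\ref{range} and their sharpness need no such assumption. Second, we do not give a criterion for all four size functions at once. By Theorem~\ref{hard}, unless NP${}={}$coNP, there is no such criterion whose failure can always be certified in polynomial time.

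\appendix

\section{Appendix}

\textbf{Construction of triads.} A \emph{filtered complex} is a finite CW complex $Y$ in which each cell enters at a real level, so that the cells present at level $t$ form a subcomplex $Y_t$. Its diagrams are those of the modules $t\mapsto H_q(Y_t)$.

\begin{lem}\label{tele}
Let $f_A\colon C'\to A'$ and $f_B\colon C'\to B'$ be filtration-preserving cellular maps of non-empty filtered complexes. Let $Z=A'\cup(C'\times[0,3])\cup B'$ be their double mapping cylinder, with the induced filtration. There is a triad of finite CW complexes in which $A,B,C,X$ have the diagrams of $A',B',C',Z$, and the interiors of $A$ and $B$ cover $X$.
\end{lem}

\begin{proof}
Choose $N$ above all entry levels. Put $X=\{(z,t):t\le N,\ z\in Z_t\}$ and $\p(z,t)=t$. Let $A$ and $B$ be the parts of $X$ lying over $A'\cup(C'\times[0,2])$ and $(C'\times[1,3])\cup B'$. Their interiors cover $X$. Pushing the second coordinate upwards shows that the projections $X_t\to Z_t$ are homotopy equivalences, and they commute with inclusions. In the same way $A_t,B_t,C_t$ are naturally homotopy equivalent to $A'_t,B'_t,C'_t$.
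\end{proof}

\begin{proof}[Proof of Proposition~\ref{build}]
We build $A',B',C'$ as wedges of pointed blocks, whose base points $*$ enter at $r_A,r_B,r_C$. A cell prescribed to enter at level $\infty$ is omitted. An unused point $y\in E^q$ gives a $q$-sphere in the appropriate complex, entering at $b_y$ and filled by a disc at $d_y$.

Consider a cascade for $c\in\tD^0_C$. Its block in $C'$ has a vertex $x$ entering at $b_c$, and an edge $\xi$ joining $x$ to $*$ and entering at $d_c$. Its block in $A'$ has the following cells.
\begin{itemize}
\item Each $y_i$ from $D_A$ gives a vertex entering at $b_{y_i}$. At level $d_{y_i}$ an edge $h_i$ joins it to the next such vertex, or to $*$ if there is none.
\item Each $z_j$ from $D_A$ gives a loop $\gamma_j$ at $*$, entering at $b_{z_j}$ and filled by a disc at $d_{z_j}$.
\end{itemize}
The map $f_A$ sends $x$ to the first of these vertices, or to $*$ if there is none. It sends $\xi$ to the path along the edges $h_i$, followed by the loops $\gamma_j$. The block in $B'$ and the map $f_B$ are defined in the same way. The inequalities of Definition~\ref{cascade} ensure that both maps preserve the filtrations. For $c$ of degree $q>0$, take the $q$-fold reduced suspension of this construction, keeping the entry levels. The complexes $A',B',C'$ then have the prescribed diagrams.

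The filtered chain complex of $Z$ is the mapping cone of $(f_{A\#},-f_{B\#})$. Since the maps are pointed, it splits into a summand for the base points, one for each unused point, and one for each cascade. The base points give $(\min(r_A,r_B),\infty)$ and $\tD^{-1}_C$. Each unused point gives itself. For a cascade it suffices to treat $q=0$, as suspension only shifts degrees.

Let $g_i$ be the difference between the vertex of $y_i$ and the next vertex on its side, or $*$. With suitable signs, the summand has the following generators:
\begin{itemize}
\item in degree $0$, the $g_i$;
\item in degree $1$, the $h_i$ with $\partial h_i=g_i$, the cycles $\gamma_j$, and $\hat x$, entering at $b_c$, with $\partial\hat x=\sum g_i$;
\item in degree $2$, the discs bounding the $\gamma_j$, and $\hat\xi$, entering at $d_c$, with $\partial\hat\xi=\sum\gamma_j+\zeta$, where $\zeta=\sum h_i-\hat x$.
\end{itemize}
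The boundaries of the generators of degree $2$ are independent, so $H_2=0$. The $1$-cycles are generated by the $\gamma_j$ and, if $e<\infty$, by $\zeta$, which enters at $e$.

Both $H_0$ and $H_1$ therefore have a presentation of the following form. Generators $a_1,\dots,a_l$ enter at levels $s_1>\dots>s_l$. The relation $\sum a_i=0$ enters at $t_0\ge s_1$, and $a_i=0$ enters at $t_i$, where $t_0\le t_1\le\dots\le t_l\le\infty$. Pass to the generators $w_i=a_i+\dots+a_l$, which enter at the same levels $s_i$. The first $i$ relations span $w_1,\dots,w_i$. So the diagram consists of the points $(s_i,t_{i-1})$.

For $H_0$ the generators are $g_1,\dots,g_m$, and $t_0=b_c$. For $H_1$ they are $\gamma_1,\dots,\gamma_n,\zeta$, and $t_0=d_c$. We obtain exactly the output of the cascade, and Lemma~\ref{tele} completes the proof.
\end{proof}

\section{Appendix}

\textbf{Prescribing all four size functions.} All diagrams in this appendix have degree $0$, are finite, and have root $(0,\infty)$.

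We first record how components can be followed. For a size pair with finite diagram, the minima of $\p$ on the components of $Z_v$ are the abscissas of the cornerpoints $y$ with $b_y\le v<d_y$. For minima below $v$ this follows from the definition of $\ell_Z$. For the total number, note that distinct components of $Z_v$ stay distinct slightly above $v$, because a decreasing intersection of compact connected sets is connected.

Suppose that a triad has $\tD_B=\emptyset$, and that the abscissas are distinct in $D_A$ and in $D_C$. Name each component of $A_v$ by its minimum, and call it \emph{marked} if it meets $C$. Since $B_v$ is connected, the component $s>0$ is marked exactly when no component of $X_v$ has minimum $s$. For each abscissa $\beta$ of $D_C$, choose a point of level $\beta$ in the component of $C_\beta$ with minimum $\beta$, and call it a \emph{token}. Every component of $C_v$ contains the token of its minimum. Hence the marked components are those containing a token.

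\begin{proof}[Proof of Theorem~\ref{hard}]
We reduce from the following problem. An acyclic digraph is given, with distinct terminals $a_1,z_1,\dots,a_k,z_k$, where no arc leaves any $z_h$. One asks for vertex-disjoint paths from $a_h$ to $z_h$, for $h=1,\dots,k$.

This problem is NP-hard by a classical construction (cf.\ \cite{EIS}). Given a CNF formula, take a pair of terminals for each variable. Join them by two paths, whose inner vertices are the occurrences of the variable and of its negation, respectively. Take also a pair for each clause, joined by a path of length two through each of its occurrences. The disjoint paths exist exactly when the formula is satisfiable, the true literals being those whose paths are left free.

Number the vertices $1,\dots,N$ so that arcs go upwards and the $z_h$ come last. Choose distinct $\beta_j\in(1,2)$, whose $2k$ smallest members are
$$\beta_{a_1}<\beta_{z_1}<\beta_{a_2}<\beta_{z_2}<\dots<\beta_{a_k}<\beta_{z_k}.$$
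For $1\le i\le j\le N$, choose $t_{ij}>2$ increasing in the lexicographic order of $(i,j)$, and put $t_{0j}=\beta_j$. Choose distinct $s_{ij}\in(0,1)$ such that $s_{i'j'}<s_{ij}$ whenever $i'>i$, and such that, for $j>i$, we have $s_{ij}<s_{ii}$ exactly when $i\to j$ is an arc. Let $\tau$ lie strictly between $t_{N-k,N}$ and $t_{N-k+1,N-k+1}$. Define
\begin{gather*}
\tD_A=\{(s_{ij},t_{ij})\},\qquad \tD_X=\{(s_{ij},t_{i-1,j})\},\qquad \tD_B=\emptyset,\\
\tD_C=\{(\beta_j,\infty):j\le N-k\}\cup\{(\beta_j,\tau):j>N-k\}.
\end{gather*}
These data can be produced in polynomial time.

Suppose that a triad has these diagrams. The component $s_{ij}$ is marked exactly for $t_{i-1,j}\le v<t_{ij}$. Let $x_j$ be the token of level $\beta_j$. At that level no components of $A$ merge and $s_{1j}$ becomes marked, so it contains $x_j$.

At level $t_{ij}$ no token appears, and the only merging is the absorption of $s_{ij}$ by a component with smaller minimum. If $j>i$, then $s_{i+1,j}$ becomes marked, so it is the absorbing component. If $j=i$, no component becomes marked. The absorbing one is then already marked, so it is $0$, or $s_{ij'}$ for some arc $i\to j'$. Put $\pi(i)=0$ or $\pi(i)=j'$ accordingly.

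At level $\tau$, the tokens $x_{z_h}$ thus lie in distinct components of $A_\tau$, all different from the component $0$. A token $x_j$ shares the component of $x_{z_h}$ exactly when iterating $\pi$ leads from $j$ to $z_h$. Since $(\beta_{z_h},\tau)\in D_C$, the component of $x_{z_h}$ in $C_\tau$ contains a token of lower level. That token is neither the root token nor another $x_{z_{h'}}$, so it is $x_{a_{h'}}$ for some $h'\le h$. By induction on $h$, it is $x_{a_h}$. Hence $\pi$ leads from $a_h$ to $z_h$ for every $h$. These paths are disjoint, because $\pi$ is a function and their ends are distinct.

Conversely, suppose that disjoint paths are given. Let $A'$ be a tree with vertices named $0$ and $s_{ij}$, each entering at the level that names it. At level $t_{ij}$, join $s_{ij}$ to $s_{i+1,j}$ if $j>i$. At level $t_{ii}$, join $s_{ii}$ to $s_{ij}$ if $j$ follows $i$ on one of the paths, and to $0$ if there is no such $j$. Let $B'$ be a point entering at $0$. Let $C'$ have a vertex $x_0$ entering at $0$, vertices $x_j$ entering at $\beta_j$, and edges $x_{a_h}x_{z_h}$ entering at $\tau$.

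Map $x_0$ to $0$ and $x_j$ to $s_{1j}$. This map extends to the edges, because $s_{1a_h}$ and $s_{1z_h}$ are connected in $A'_\tau$. The component with minimum $s_{ij}$ first contains the image of a vertex of $C'$ at level $t_{i-1,j}$. So Lemma~\ref{tele} gives a triad with the four prescribed diagrams.
\end{proof}

\begin{rem}
An exact sequence with the right diagrams need not come from a triad. Take $\tD_B=\emptyset$ and
$$\tD_A=\{(1,7),(2,\infty),(3,6)\},\quad \tD_C=\{(4,\infty),(5,7)\},\quad \tD_X=\{(1,6),(2,5),(3,4)\}.$$
Denote the generators of the corresponding interval modules by $g_1,g_2,g_3$ and $c_4,c_5$, according to their abscissas. The morphism $c_4\mapsto g_3+g_2$, $c_5\mapsto g_3+g_1$ is injective, and its cokernel has diagram $\tD_X$.

In a triad, however, the token of level $4$ would lie in the component $3$, which is absorbed by $1$ and then by $0$. The token of level $5$ would stay alone in the component $2$ at all levels. This contradicts $(5,7)\in\tD_C$.
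\end{rem}

\end{document}
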